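\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\qed{{\hspace*{\fill}Q.E.D.\vskip12pt plus 1pt}}
\newcommand\proof{{\noindent\bf Proof.\ }}
\newcommand\sE{{\mathcal E}}
\newcommand\sG{{\mathcal G}}
\newcommand\sO{{\mathcal O}}
\newcommand\sQ{{\mathcal Q}}
\newcommand\sW{{\mathcal W}}
\newcommand\zed{{\mathbb Z}}
\newcommand\rat{{\mathbb Q}}
\newcommand\reals{{\mathbb R}}
\newcommand\comp{{\mathbb C}}
\newcommand\pn[1]{{\mathbb P}^{#1}}
\newcommand\proj[1]{{\mathbb P}(#1)}
\newcommand\Vol{\mathop{\rm Vol}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{re}[theorem]{Remark}
\newenvironment{remark}{\begin{re}\em}{\end{re}}

\begin{document}
\title{Chern Numbers of Ample Vector Bundles\\ and Volumes of Their Quotients}
\author{Claude}
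\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
Fix a nef vector bundle $\sE$ of rank $r$ on a complex projective manifold $X$ of dimension $n$. Each partition $\lambda$ of $n$ with at most $r$ parts gives a Schur number $s_\lambda(\sE)$. The two extreme cases are the top Chern number $c_n(\sE)$ and the top Segre number $s_n(\sE)=\xi^{n+r-1}$, where $\xi$ is the tautological class of $\proj\sE$. Fulton and Lazarsfeld \cite{FL83} proved that all these numbers are positive when $\sE$ is ample. We prove a quantitative form of their theorem that is sharp in every rank and dimension. We then use it to find how fast the Chern numbers of ample toric bundles must grow with the Euler characteristic of the base.

For an irreducible $j$-dimensional subvariety $Z\subset\proj\sE$ mapping onto $X$, let $\deg_XZ$ be the degree of its general fiber, and set
$$v(Z):=\frac{\xi^j\cdot Z}{\binom jn\deg_XZ},\qquad m(\sE):=\inf_Zv(Z).$$
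Our main result, Theorem \ref{main}, says that for every $\lambda$
\begin{equation}\label{mainIneq}
s_\lambda(\sE)\ \ge\ s_\lambda(1^r)\,m(\sE),
\end{equation}
where $s_\lambda(1^r)$ is the value of the Schur polynomial at $(1,\ldots,1)$. Equality holds for all $\lambda$ when $\sE=L^{\oplus r}$. Since Chern monomials are Schur positive, it follows that
$c_{i_1}(\sE)\cdots c_{i_l}(\sE)\ge\binom r{i_1}\cdots\binom r{i_l}m(\sE)$ whenever $i_1+\cdots+i_l=n$.

Two consequences explain what (\ref{mainIneq}) means. By Corollary \ref{lineQuotients}, the Schur numbers are controlled by rank one quotients:
$$s_\lambda(\sE)\ \ge\ \binom{2n-1}{n}^{-1}\inf\frac{L^n}{\deg f},$$
where $f:Y\to X$ runs over the generically finite covers and $L$ over the line bundle quotients of $f^*\sE$. By Corollary \ref{instability}, if $r\ge n$ and no $Z$ has $v(Z)<v(\proj\sE)$, then
$$c_n(\sE)\Big/\binom rn\ \ge\ s_n(\sE)\Big/\binom{n+r-1}{n}.$$
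For $n=2$ this reads $2rc_2\ge(r-1)c_1^2$. We thus have an analogue of Bogomolov's instability theorem for the top Chern class in any dimension.

The problem of making \cite{FL83} effective is surveyed in \cite[pp.~121--123]{La04} and \cite{Li25}. Beltrametti, Schneider and Sommese \cite{BSS96} found lower bounds for very ample bundles, and Hacon \cite{H00} showed that these fail for ample ones. For ample bundles with $r\ge n$, Li \cite{Li25} obtained bounds for Chern monomials that depend only on the monomial. A Seshadri constant $\epsilon$ gives the bound $s_\lambda(1^r)\epsilon^n$, which (\ref{mainIneq}) contains (Remark \ref{seshadri}). Even for line bundles $\epsilon^n$ can be far smaller than $m(\sE)$. Inequalities of Hodge--Riemann type for Schur classes are developed in \cite{RT23,LS26}.

The method also gives a curvature inequality. Griffiths \cite{G69} hoped that the Chern forms of a positively curved bundle would be positive, but Du \cite{Du26} has shown that the top Chern form can be negative on an open set. Theorem \ref{curvature} supplies a positive integrand in its place. If $r\ge n$ and $\sE$ has a Griffiths positive metric with curvature $\Theta$, then
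$$c_n(\sE)\ \ge\ \binom rn\int_X\Big(\mbox{harmonic mean of }\big({\textstyle\frac i{2\pi}}\langle\Theta u,u\rangle\big)^n\mbox{ over unit vectors }u\Big).$$

Our starting point was the work of Di Rocco and Sommese \cite{DS99}. They showed that $c_1^2$, and in rank two $c_2$, grow faster than linearly in the Euler characteristic $e$ for ample bundles on toric surfaces. Theorem \ref{toric} says that on a smooth projective toric variety of any dimension $n\ge2$, an ample toric bundle of any rank satisfies
$$s_\lambda(\sE)\ \ge\ a_n\,e(X)^{(n+1)/(n-1)},$$
with $a_n>0$ depending only on $n$, and that the exponent is optimal. For example $c_3(\sE)\ge a_3\,e(X)^2$ on threefolds when $r\ge3$. Unlike \cite{DS99}, we assume here that $\sE$ is equivariant. This is unavoidable: Proposition \ref{nonEquivariant} gives ample and spanned bundles on toric threefolds with $c_3=O(e)$.

The proof of (\ref{mainIneq}) has two steps. When $r=n$, the argument of Bloch and Gieseker \cite{BG71} shows that $1/c_n(\sE)$ is, up to sign, the value on the fiber class of the quadratic form defined by the inverse Lefschetz operator of $\proj\sE$. We bound this value from above by evaluating the same quadratic form on a volume form pulled back from $X$. The estimate is good if the K\"ahler form of $\proj\sE$ has large determinant in the horizontal directions. In the second step we produce such a K\"ahler form from the numerical invariant $m(\sE)$, using a theorem of Datar and Pingali \cite{DP21}. Determinants of curvature appear earlier in Demailly's Monge--Amp\`ere volume \cite{D20}, and the trace of the horizontal form was studied by Finski \cite{F24}.

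\section{Background material}\label{background}
The ground field is $\comp$, and $X$ is a connected projective manifold of dimension $n\ge1$. We write $\pi:\proj\sE\to X$ for the bundle of rank one quotients. Schur polynomials are evaluated on the Chern roots, so that $s_{(1^n)}=c_n$. Classes of top degree are identified with their integrals, and wedge signs are often omitted.

In \S\ref{background} and \S\ref{bounds} bundles may be $\rat$-twisted \cite[\S6.2]{La04}. The twist $\sE\langle\delta\rangle$ adds $\delta$ to each Chern root and $\pi^*\delta$ to $\xi$. Sums of copies of a twisted bundle, and its quotients, carry the same twist. We use the Bloch--Gieseker theorem in this setting \cite[\S8.2]{La04}: on a projective manifold of dimension $d$, a bundle of rank at least $d$ has $c_d>0$ if it is ample and $c_d\ge0$ if it is nef.

An irreducible subvariety $Z\subset\proj\sE$ is {\em horizontal} if $\pi(Z)=X$. If $\dim Z=j$, then $\deg_XZ=\xi^{j-n}\cdot\pi^*[{\rm pt}]\cdot Z$. Let $m_0(\sE)$ be the infimum of $v(Z)$ over the horizontal $Z$ of dimension $n$. A line bundle quotient of $f^*\sE$ is the same as a lift of $f$ to $\proj\sE$, so $m_0(\sE)$ is the infimum of the numbers $L^n/\deg f$ of the introduction.

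The second part of the next lemma is the usual cutting argument from the theory of successive minima; compare \cite{Z95}.

\begin{lemma}\label{basic}
Let $\sE$ be nef of rank $r$.
\begin{enumerate}
\item Twisting by a nef class does not decrease $m(\sE)$ or $m_0(\sE)$.
\item $m_0(\sE)\big/\binom{n+r-1}{n}\le m(\sE)\le m_0(\sE)$.
\item If a torus acts on $\proj\sE$, then $m(\sE)$ and $m_0(\sE)$ can be computed using only invariant subvarieties.
\end{enumerate}
\end{lemma}
\proof A nef twist leaves $\deg_XZ$ unchanged and does not decrease $\xi^j\cdot Z$. This gives (1).

For (2) it suffices to show that $\xi^j\cdot Z\ge m_0(\sE)\deg_XZ$. By (1) and a limit we may take $\sE$ ample. Cut $Z$ by $j-n$ general members of a very ample system $|a\xi|$. The result is an effective $n$-cycle $C$ with $\xi^n\cdot C=a^{j-n}\xi^j\cdot Z$, of degree $a^{j-n}\deg_XZ$ over $X$. Now apply the definition of $m_0$ to the horizontal components of $C$. The other components contribute nonnegatively to $\xi^n\cdot C$.

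For (3), Borel's fixed point theorem on the Chow variety shows that $Z$ is algebraically equivalent to an invariant effective cycle. Some horizontal component $Z'$ of this cycle has $v(Z')\le v(Z)$. \qed

Let $p:M\to X$ be a holomorphic map and $\mu$ a smooth positive volume form on $X$. We say that a real $(1,1)$-form $\omega$ on $M$ {\em dominates} $\mu$ if for every $z\in M$ there is a positive $(1,1)$-form $\eta$ on $T_{p(z)}X$ with
$$\omega_z\ge p^*\eta\quad\mbox{and}\quad\eta^n\ge\mu_{p(z)}.$$
This property is preserved by pulling back along maps over $X$ and by adding semipositive forms. Since $\det^{1/n}$ is concave on positive Hermitian matrices, it is also preserved by pointwise convex combinations.

Suppose that $p$ is a submersion and $\omega$ is K\"ahler. Let $V=\ker dp$ and let $H$ be its orthogonal complement. Then $\omega=\omega_V+\omega_H$, and at each point $z$ we may view $\omega_H$ as a form on $T_{p(z)}X$.

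\begin{lemma}\label{horizontal}
In this situation, with $N=\dim M$, the following are equivalent: $\omega$ dominates $\mu$; $\omega_H^n\ge p^*\mu$; $\omega^N\ge\binom Nn\omega^{N-n}p^*\mu$. If a K\"ahler form in the class $\xi$ on $\proj\sE$ dominates $\mu$, then $m(\sE)\ge\int_X\mu$.
\end{lemma}
\proof We have $\omega\ge p^*\eta$ exactly when $\omega_H\ge\eta$. Moreover $\omega^N=\binom Nn\omega_V^{N-n}\omega_H^n$ and $\omega^{N-n}p^*\mu=\omega_V^{N-n}p^*\mu$. This proves the equivalence. For the last assertion, restrict the form to the dense open part of a horizontal $Z$ that is smooth over $X$, and integrate the third condition. \qed

\begin{lemma}\label{sums}
If $\xi$ contains a smooth form dominating $\mu$, then so does the tautological class of $\proj{\sE^{\oplus l}}$, for every $l\ge1$.
\end{lemma}
\proof Write $\sE=\sE_0\langle\delta\rangle$ with $\sE_0$ untwisted, and represent $\delta$ by a closed $(1,1)$-form. Put $dd^c=\frac i{2\pi}\partial\bar\partial$. The forms in $\xi$ are those whose pullback to $\sE_0^*\setminus0$ is $\delta+dd^c\varphi$, where $\varphi$ is smooth and $\varphi(tv)=\varphi(v)+\log|t|^2$. Take the $\varphi$ of the given form, and set $\varphi(0)=-\infty$.

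Let $R$ be the convolution of $\max:\reals^l\to\reals$ with a smooth probability density supported in $[-1,1]^l$. The function $R$ is smooth, convex and nondecreasing, and it commutes with adding a constant to all the variables. It does not depend on a variable that is more than $2$ below the maximum. Hence $\Phi(v_1,\ldots,v_l):=R(\varphi(v_1),\ldots,\varphi(v_l))$ is smooth off the zero section of $(\sE_0^*)^{\oplus l}$, and defines a form in the tautological class. By convexity
$$\delta+dd^c\Phi\ \ge\ \sum_{i:\ v_i\ne0}\partial_iR\cdot\big(\delta+dd^c\varphi(v_i)\big).$$
The right side is a convex combination of forms dominating $\mu$. Domination descends to $\proj{\sE^{\oplus l}}$ because the quotient map is a submersion. \qed

Recall the pointwise Hodge--Riemann relation on a K\"ahler manifold of dimension $N$. A real $(k,k)$-form $\beta$ with $2k\le N$ is primitive if $\omega^{N-2k+1}\beta=0$. In that case $(-1)^k\beta^2\omega^{N-2k}\ge0$, with equality only where $\beta=0$.

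If $N=2d-1$, each $(d,d)$-form $\theta$ equals $\omega\beta$ for a unique $(d-1,d-1)$-form $\beta$, which we denote by $\omega^{-1}\theta$. The next lemma is the archimedean positivity familiar from the arithmetic Hodge index problem \cite{K95}. The correction by a $dd^c$-exact form in its proof is the device used in \cite{DN06}.

\begin{lemma}\label{HR}
Let $(M,\omega)$ be a compact K\"ahler manifold of dimension $2d-1$. For a real $(d,d)$-form $\theta$ put
$$Q(\theta):=(-1)^{d-1}\int_M\theta\wedge\omega^{-1}\theta.$$
If $\theta$ is closed, and $\beta$ is the cohomology class with $[\omega]\beta=[\theta]$, then $Q(\theta)\ge(-1)^{d-1}[\theta]\cdot\beta$.
\end{lemma}
\proof Let $A^k_\kappa$ be the finite dimensional space of real $(k,k)$-forms on which the Laplacian has eigenvalue $\kappa$. The Laplacian commutes with $d$, $d^c$, the Hodge star and multiplication by $\omega$. In particular the wedge pairing of $A^k_\kappa$ with $A^{2d-1-k}_{\kappa'}$ is perfect if $\kappa=\kappa'$ and zero otherwise. Expand $\theta=\sum\theta_\kappa$. As $Q$ is continuous in the $L^2$ norm, $Q(\theta)=\sum Q(\theta_\kappa)$. The harmonic term $Q(\theta_0)$ equals $(-1)^{d-1}[\theta]\cdot\beta$. It remains to show that $Q(\phi)\ge0$ for $\phi=\theta_\kappa$ with $\kappa>0$. Such a $\phi$ is exact, so $\phi=dd^c\psi$ for some $\psi$.

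Define $D:A^{d-2}_\kappa\to A^{d+1}_\kappa$ by $D\gamma=\omega^2dd^c\gamma$. By Stokes' theorem $D$ is symmetric for the wedge pairing, so its image is the annihilator of its kernel. Suppose $D\gamma=0$. Then $dd^c\gamma$ is primitive and $\int\omega(dd^c\gamma)^2=0$. Hence $dd^c\gamma=0$, and $\int\omega\phi\gamma=\int\omega\psi\,dd^c\gamma=0$. It follows that $\omega\phi$ lies in the image of $D$, say $\omega\phi=D\gamma_0$. The form $\sigma:=\omega^{-1}\phi-dd^c\gamma_0$ is then primitive, and by Stokes' theorem again
$$Q(\phi)=(-1)^{d-1}\int_M\omega\sigma^2\ge0.$$
\qed

We close with the existence theorem that we need. It is the case of \cite[Theorem 1.1]{DP21} with one nonzero coefficient and a constant last term. That paper builds on work of Chen \cite{C21}.

\begin{theorem}[Datar--Pingali]\label{DP}
Let $M$ be a projective manifold of dimension $N>n$, with a K\"ahler form $\chi$ and a K\"ahler class $\xi$, and let $t>0$. Suppose that
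$$\xi^j\cdot Z>t\binom jn\,\xi^{j-n}[\chi]^n\cdot Z$$
for every irreducible $Z\subseteq M$ of dimension $j\ge n$, including $Z=M$. Then there are a K\"ahler form $\omega\in\xi$ and a constant $t'>0$ with
$\omega^N=t\binom Nn\omega^{N-n}\chi^n+t'\chi^N$.
\end{theorem}

\section{Vector bundles over $\pn n$ and over toric fibrations}\label{examples}
This section collects the examples that limit how far our results can be improved.

\subsection{Split bundles and homogeneous bundles}
Let $\sE=L_1\oplus\cdots\oplus L_r$ with the $L_i$ nef. The horizontal subvarieties invariant under $(\comp^*)^r$ are the projectivizations of the partial sums. For these, $v$ is an average of products $L_{i_1}\cdots L_{i_n}$. Lemma \ref{basic} and the Khovanskii--Teissier inequality give $m(\sE)=\min_iL_i^n$. In particular (\ref{mainIneq}) is an equality for $\sE=L^{\oplus r}$.

Next let $\sE$ have a Griffiths positive metric with curvature $\Theta$. For a unit vector $u\in\sE_x$ put $\Theta_u:=\frac i{2\pi}\langle\Theta u,u\rangle$. The induced curvature form $\omega$ of $\sO_{\proj\sE}(1)$ is K\"ahler \cite{G69}. Its vertical part is the Fubini--Study form, and its horizontal part at the quotient $\sE_x/u^\perp$ is $\Theta_u$. If $\Theta_u^n$ does not depend on $u$, then Lemma \ref{horizontal} gives $m(\sE)=v(\proj\sE)$. This applies to the ample twists of $T_{\pn n}$ and $\Omega_{\pn n}$, and to the cotangent bundles of compact ball quotients. Table \ref{theTable} lists some values.

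\begin{table}[htb]
\caption{The two sides of (\ref{mainIneq}) for some nef rank three bundles on $\pn3$.}\label{theTable}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$\sE$&$m(\sE)$&$s_3(\sE)/10$&$s_{(2,1)}(\sE)/8$&$c_3(\sE)$\\ \hline\hline
$\sO(1)^{\oplus3}$&$1$&$1$&$1$&$1$\\ \hline
$\sO(1)^{\oplus2}\oplus\sO(2)$&$1$&$13/5$&$9/4$&$2$\\ \hline
$T_{\pn3}$&$2$&$2$&$5/2$&$4$\\ \hline
$\Omega_{\pn3}(2)$&$0$&$0$&$1/2$&$0$\\ \hline
$\Omega_{\pn3}(3)$&$4$&$4$&$5$&$5$\\ \hline
\end{tabular}
\end{center}
\end{table}

\subsection{Toric fibrations over $\pn1$}
Fix $n\ge2$. The implied constants below depend only on $n$.

\begin{lemma}\label{Xk}
For each $k\ge1$ there is a smooth projective toric $n$-fold $X_k$, with an ample line bundle $L$ and a morphism onto $\pn1$ with fiber class $F$, such that
$$e(X_k)\ge k^{n-1},\qquad L^n=O(k^{n+1}),\qquad L^{n-1}\cdot F=O(k^{n-1}).$$
\end{lemma}
\proof For $s\in[0,k]$ let $\tau(s)$ be the distance from $s$ to $2\zed$. Extend $\tau$ to a continuous function on $\reals$, constant on each of the two remaining half-lines. On $\reals^{n-1}$ put
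$$\varphi(x):=n\sum_i\sum_{j=0}^k|x_i-j|+\sum_{i<i'}|\tau(x_i)-\tau(x_{i'})|.$$
The hyperplanes $x_i=j$ cut $\reals^{n-1}$ into products of a unit cube with an orthant. On each of these $\varphi$ is convex. Its domains of linearity there are the products of the orthant with the unimodular simplices obtained by ordering the nonconstant $\tau(x_i)$. Across $x_i=j$ the derivative $\partial_i\varphi$ jumps by at least $2n-2(n-2)>0$. Thus $\varphi$ is convex, with exactly these domains of linearity.

Place the domains at height $t=1$ in $\reals^{n-1}\times\reals$ and take the closed cones over them. Add the cones spanned by $(0,-1)$ and a coordinate orthant of $\reals^{n-1}$. This gives a complete smooth fan with at least $k^{n-1}$ maximal cones, and $t$ defines a morphism to $\pn1$. Put
$$h(x,t):=\begin{cases}t\,\varphi(x/t)&\mbox{if }t>0,\\ n(k+1)\sum_i|x_i|+n^2(k+1)^2|t|&\mbox{if }t\le0.\end{cases}$$
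On a domain that is a full orthant, $\varphi=n(k+1)\sum|x_i|+c$ with $c>-n^2(k+1)^2$. So $h$ is strictly convex across the walls in $t=0$ as well. It is integral, and hence defines an ample $L$. The polytope of $L$ has width $2n(k+1)$ in each of the first $n-1$ coordinates and width $O(k^2)$ in the last. The fiber corresponding to the ray through $(0,-1)$ has as its facet a cube of side $2n(k+1)$. The estimates follow. \qed

\begin{proposition}\label{nonEquivariant}
There is an ample and spanned bundle $\sE$ of rank $n$ on $X_k$ with $s_n(\sE)=O(e(X_k))$. If $n$ is odd, then also $c_n(\sE)=O(e(X_k))$.
\end{proposition}
\proof Let $\sG:=\Omega_{\pn n}(2)$. Then $\proj\sG$ is the variety of pairs consisting of a line in $\pn n$ and a point on it. Its tautological bundle is pulled back from the Pl\"ucker bundle of the Grassmannian $\rm Gr$ of lines, which has dimension $2n-2$. So $s_n(\sG)=0$. The Euler sequence gives $c_n(\sG)=(1+(-1)^n)/2$.

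Let $f:X_k\to\pn n$ be given by $n+1$ general sections of $(2n-1)L$, and put $\sE:=f^*\sG\otimes\sO(F)$. This bundle is spanned. Because $F^2=0$, the numbers in the statement are fixed multiples of $L^{n-1}\cdot F$, and so are $O(e(X_k))$.

The tautological bundle of $\proj\sE$ is the pullback of an ample bundle under the natural map to ${\rm Gr}\times\pn1$. Thus $\sE$ is ample provided that no $f^{-1}(\ell)$, with $\ell$ a line, contains a curve lying in a fiber of $X_k\to\pn1$. Let $B$ be the set of $(n-1)$-tuples of sections of $(2n-1)L$ that vanish on such a curve. It is enough to show that $B$ has codimension greater than $\dim{\rm Gr}$.

The bundle $L$ is very ample. Choose $2n^2$ general members of $|L|$. None of them contains a component of a fiber, and no point lies on more than $n$ of them. A curve in a fiber meets all of them, so it contains $2n$ distinct points, each lying on one of the chosen divisors. Configurations of this kind in a common fiber depend on at most $1+2n(n-2)$ parameters. Any $2n$ distinct points impose independent conditions on $|(2n-1)L|$. Therefore $B$ has codimension at least $2n(n-1)-1-2n(n-2)=2n-1$. \qed

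\section{Lower bounds for the Chern numbers of $\sE$}\label{bounds}
We first treat a top Chern class on a manifold fibered over $X$. The fibers will later be flag manifolds.

\begin{proposition}\label{key}
Let $g:Y\to X$ be a smooth morphism of projective manifolds, with connected fibers $Y_x$ of dimension $k\ge0$. Let $\sW$ be a bundle of rank $d:=n+k$ on $Y$, and let $\omega$ be a K\"ahler form in the tautological class of $M:=\proj\sW$. Write $p:M\to X$ for the projection and $M_x$ for its fibers. Let $\mu$ be a volume form on $X$, and define $\rho$ by $p^*\mu=\rho\,\omega_H^n$. Suppose that either
\begin{enumerate}
\item $\rho\le1$, that is, $\omega$ dominates $\mu$; or
\item $k=0$ and $\int_{M_x}\rho\,\omega^{n-1}\le1$ for every $x$.
\end{enumerate}
Then
$$c_d(\sW)\ \ge\ c_k(\sW|_{Y_x})\int_X\mu.$$
\end{proposition}
\proof Put $a:=\int_X\mu$, $b:=c_k(\sW|_{Y_x})$ and $c:=c_d(\sW)$. The bundle $\sW$ is ample, so $b$ and $c$ are positive. Let $\zeta=[\omega]$, let $q:M\to Y$ be the projection, and let $F\in H^{2d}(M)$ be the class of a fiber of $q$. Write $c_i$ for $q^*c_i(\sW)$. Note that $\dim M=2d-1$ and $\dim M_x=n+2k-1$.

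{\em Two computations in cohomology.} The relation $\sum_{i=0}^d(-1)^ic_i\zeta^{d-i}=0$ shows that
$\alpha:=\sum_{i=0}^{d-1}c_i(-\zeta)^{d-1-i}$ satisfies $\zeta\alpha=cF$. Also $F\cdot\alpha=(-1)^{d-1}$. By Lemma \ref{HR}, every closed real $(d,d)$-form $\theta$ in the class $aF$ has
\begin{equation}\label{lower}
Q(\theta)\ \ge\ (-1)^{d-1}\,aF\cdot\frac{a\alpha}{c}=\frac{a^2}{c}.
\end{equation}

On $M_x$ let $F_x\in H^{2k}(M_x)$ be the class of a fiber of $q$, and let $\alpha_x:=\sum_{i=0}^kc_i(-\zeta)^{k-i}$. The same relation gives $\zeta^n\alpha_x=0$, so $\alpha_x$ is primitive. Modulo multiples of $\zeta$ we have $\alpha_x=bF_x$. Hence the primitive part of $F_x$ is $\alpha_x/b$.

Let $\theta_x$ be the harmonic representative of $F_x$ on $(M_x,\omega_V)$. Write $\theta_x=\theta'+\omega_V\theta''$ with $\omega_V^n\theta'=0$. The form $\theta'$ is harmonic and represents $\alpha_x/b$. The top degree form
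$$\nu_x:=(-1)^k\theta_x\theta'\omega_V^{n-1}=(-1)^k(\theta')^2\omega_V^{n-1}$$
is pointwise nonnegative by the Hodge--Riemann relation, and
\begin{equation}\label{fiberMass}
\int_{M_x}\nu_x=\frac{(-1)^k}{b}\,F_x\cdot\alpha_x\cdot\zeta^{n-1}=\frac1b.
\end{equation}

{\em The test form.} Choose a $(k,k)$-form $\sigma$ on $Y$ with integral $1$ on each fiber of $g$, for instance a normalized power of a K\"ahler form. Then $\theta_x$ is the harmonic projection of $q^*\sigma|_{M_x}$. It depends smoothly on $x$, since the Betti numbers of $M_x$ are constant. Extend it by zero on $H$, and put
$$\theta:=p^*\mu\wedge\theta_x.$$
The wedge product of $p^*\mu$ with a form depends only on the restrictions of that form to the fibers of $p$. Since each $\theta_x$ is closed, so is $\theta$. For a closed form $\psi$ on $M$ of complementary degree,
$$\int_M p^*\mu\wedge(\theta_x-q^*\sigma)\wedge\psi=\int_X\mu\int_{M_x}(\theta_x-q^*\sigma)\wedge\psi=0.$$
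Thus $\theta$ is cohomologous to $q^*(g^*\mu\wedge\sigma)$, and its class is $aF$.

{\em The pointwise computation.} We have $\theta=\rho\,\omega_H^n\theta_x$, and
$$\omega^{-1}(\omega_H^n\theta_x)=\omega_H^n\theta''+\sum_{i=0}^{n-1}\omega_H^{n-1-i}(-\omega_V)^i\,\theta'.$$
To check this, multiply by $\omega_H+\omega_V$ and use $\omega_H^{n+1}=0$ and $\omega_V^n\theta'=0$. Only the term with $i=n-1$ survives multiplication by $\theta$. As $(-1)^{d-1}(-1)^{n-1}=(-1)^k$, we find
$$Q(\theta)=\int_X\mu\int_{M_x}\rho\,\nu_x.$$
In case (1) the inner integral is at most $1/b$ by (\ref{fiberMass}). The same is true in case (2), where $b=1$ and $\nu_x=\omega_V^{n-1}$. Together with (\ref{lower}) this gives $a^2/c\le a/b$, that is, $c\ge ab$. \qed

Given a K\"ahler form $\omega\in\xi$ on $\proj\sE$, each fiber of $\pi$ carries the probability measure $\omega^{r-1}$. Let $\mu_\omega$ be the harmonic mean of $\omega_H^n$ for this measure. It is the volume form on $X$ determined by
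$$\int_{\pi^{-1}(x)}\frac{\pi^*\mu_\omega}{\omega_H^n}\ \omega^{r-1}=1\quad\mbox{for all }x\in X.$$

\begin{theorem}\label{curvature}
If $r\ge n$, then every K\"ahler form $\omega\in\xi$ satisfies
$$c_n(\sE)\ \ge\ \binom rn\int_X\mu_\omega.$$
In particular, for a Griffiths positive metric on $\sE$ one may take for $\mu_\omega$ the harmonic mean of $\Theta_u^n$ over the unit sphere of each fiber.
\end{theorem}
\proof On $X':=X\times\pn{r-n}$ the bundle $\sW:=\sE\boxtimes\sO(1)$ has rank $r=\dim X'$, and $c_r(\sW)=c_n(\sE)$. Give $\proj\sW=\proj\sE\times\pn{r-n}$ the form $\omega+\omega_{FS}$. The top power of its horizontal part over $X'$ is $\binom rn\omega_H^n\omega_{FS}^{r-n}$. Apply case (2) of Proposition \ref{key} with base $X'$ and volume form $\binom rn\mu_\omega\wedge\omega_{FS}^{r-n}$. \qed

\begin{remark}
The arithmetic mean of $\omega_H^n$ has integral exactly $s_n(\sE)/\binom{n+r-1}n$. The harmonic mean in Theorem \ref{curvature} cannot be replaced by any larger power mean. Indeed, let $\sE=L^{a_1}\oplus\cdots\oplus L^{a_n}$ with all $a_i>0$, and use the metric induced by a positive metric on $L$. The average of $(\sum t_ia_i)^{-n}$ over the standard simplex is $1/(a_1\cdots a_n)$, by Feynman's formula. So equality holds for all choices of the $a_i$.
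\end{remark}

We now prove a converse to the last part of Lemma \ref{horizontal}.

\begin{proposition}\label{metric}
Let $\sE$ be ample and $0<t<m(\sE)$. Then $\xi$ contains a K\"ahler form dominating a volume form of total mass $t$.
\end{proposition}
\proof Pick a K\"ahler form $\omega_0\in\xi$. If $r=1$, then $m(\sE)=\xi^n$, and $\omega_0$ dominates $t\omega_0^n/\xi^n$. So assume $r\ge2$, and put $N:=n+r-1$. Choose a K\"ahler form $\eta$ on $X$ with $\int_X\eta^n=1$, and a constant $C$ with $\pi^*\eta\le C\omega_0$. For $\epsilon>0$ the form $\chi:=\pi^*\eta+\epsilon\omega_0$ is K\"ahler. If $Z$ is irreducible of dimension $j\ge n$, then
$$\xi^{j-n}[\chi]^n\cdot Z\ \le\ \xi^{j-n}\pi^*[\eta]^n\cdot Z+\big((C+\epsilon)^n-C^n\big)\,\xi^j\cdot Z.$$
The first term on the right is $\deg_XZ$ if $Z$ is horizontal, and zero if it is not. Therefore
$$t\binom jn\xi^{j-n}[\chi]^n\cdot Z\ \le\ \left(\frac t{m(\sE)}+t\binom Nn\big((C+\epsilon)^n-C^n\big)\right)\xi^j\cdot Z.$$
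The factor in parentheses does not depend on $Z$, and it is less than $1$ for small $\epsilon$. Theorem \ref{DP} now gives a K\"ahler form $\omega\in\xi$ with
$$\omega^N\ \ge\ t\binom Nn\omega^{N-n}\chi^n\ \ge\ \binom Nn\omega^{N-n}\pi^*(t\eta^n).$$
By Lemma \ref{horizontal}, $\omega$ dominates $t\eta^n$. \qed

\begin{theorem}\label{main}
Let $\sE$ be a nef bundle of rank $r$ on a projective manifold $X$ of dimension $n$. For every partition $\lambda$ of $n$ with at most $r$ parts,
$$s_\lambda(\sE)\ \ge\ s_\lambda(1^r)\,m(\sE).$$
\end{theorem}
\proof By Lemma \ref{basic}(1) and a limit, we may assume that $\sE$ is ample. As in \cite{FL83}, we express $s_\lambda(\sE)$ as a top Chern number on an auxiliary variety.

Let $g:Y\to X$ be the bundle of complete flags, with universal quotients $g^*\sE=\sQ_r\to\cdots\to\sQ_1\to\sQ_0=0$. Its fibers have dimension $k=\binom r2$. Let $y_i$ be the first Chern class of $\ker(\sQ_i\to\sQ_{i-1})$. Put $\ell_i:=\lambda_i+r-i$ for $i\le r$, put $\ell_{r+1}:=0$, and set
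$$\sW:=\bigoplus_{i=1}^r\sQ_i^{\oplus(\ell_i-\ell_{i+1})}.$$
The Chern roots of $\sW$ are the $y_i$, with multiplicities $\ell_i$. So $\sW$ has rank $\sum\ell_i=n+k=\dim Y$.

The Gysin map $g_*$ is antisymmetrization followed by division by $\prod_{i<j}(y_i-y_j)$. The bialternant formula for Schur polynomials therefore gives
$$c_{n+k}(\sW)=\int_Yy_1^{\ell_1}\cdots y_r^{\ell_r}=s_\lambda(\sE).$$
On a single fiber, with an indeterminate $z$ added to all the $y_i$, the same formula gives
$$z^nc_k(\sW|_{Y_x})=\int_{Y_x}\prod_i(y_i+z)^{\ell_i}=s_\lambda(z,\ldots,z).$$
Hence $c_k(\sW|_{Y_x})=s_\lambda(1^r)$.

The bundle $\sW$ is a quotient of $g^*\sE^{\oplus l}$ for some $l$. In particular it is nef, which settles the case $m(\sE)=0$. Otherwise let $0<t<m(\sE)$. By Proposition \ref{metric} and Lemma \ref{sums}, the tautological class of $\proj{\sE^{\oplus l}}$ contains a form dominating a volume form $\mu$ of mass $t$. Pull it back along $\proj\sW\to\proj{\sE^{\oplus l}}$. The resulting form $\omega_1$ lies in the tautological class of $\sW$ and dominates $\mu$.

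Choose an ample class $A$ on $Y$, and a K\"ahler form $\omega_2$ in the tautological class of the ample bundle $\sW\langle A\rangle$. For rational $0<\epsilon<1$, the form $(1-\epsilon)\omega_1+\epsilon\omega_2$ is K\"ahler. It lies in the tautological class of $\sW\langle\epsilon A\rangle$ and dominates $(1-\epsilon)^n\mu$. Proposition \ref{key} gives
$$c_{n+k}(\sW\langle\epsilon A\rangle)\ \ge\ (1-\epsilon)^n\,t\;c_k(\sW\langle\epsilon A\rangle|_{Y_x}).$$
Let $\epsilon\to0$ and then $t\to m(\sE)$. \qed

\begin{corollary}\label{lineQuotients}
With the same hypotheses, $s_\lambda(\sE)\ge m_0(\sE)\big/\binom{2n-1}n$.
\end{corollary}
\proof By Lemma \ref{basic}(2) it suffices to show that $s_\lambda(1^r)/\binom{n+r-1}n\ge1/\binom{2n-1}n$. Number the boxes of $\lambda$ from $0$ to $n-1$ along successive rows. The content $\gamma_i$ of the $i$-th box is at most $i$. By the hook-content formula, the ratio in question is a constant times $\prod_i(r+\gamma_i)/(r+i)$, so it is nondecreasing in $r$. We may thus take $r$ equal to the number of parts of $\lambda$. Then $r\le n$ and $s_\lambda(1^r)\ge1$, and the claim follows. \qed

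\begin{corollary}\label{instability}
Let $\sE$ be nef, and suppose that for some $\lambda$ as above
$$s_\lambda(\sE)/s_\lambda(1^r)<s_n(\sE)\Big/\binom{n+r-1}n.$$
Then there is a horizontal subvariety $Z\ne\proj\sE$ with $v(Z)<v(\proj\sE)$.
\end{corollary}
\proof The left side is at least $m(\sE)$, and the right side is $v(\proj\sE)$. \qed

On a surface, with $\lambda=(1,1)$, the hypothesis is Bogomolov's condition $(r-1)c_1^2>2rc_2$. His theorem then produces a destabilizing subsheaf, whereas our $Z$ need not be linear on the fibers.

\begin{remark}\label{seshadri}
Let $f:X'\to X$ be the blowup of a point $x$, with exceptional divisor $\Gamma$. Suppose that $f^*\sE\langle-\epsilon\Gamma\rangle$ is nef for very general $x$. Given a horizontal $Z$, choose $x$ so that $Z$ is flat over it. Then
$$0\le(\xi-\epsilon\Gamma)^j\cdot f^*Z=\xi^j\cdot Z-\binom jn\epsilon^n\deg_XZ.$$
Hence $m(\sE)\ge\epsilon^n$. If $\sO_{\proj\sE}(1)$ is very ample, projection from a fiber shows that $\epsilon=1$ is allowed, so $m(\sE)\ge1$.
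\end{remark}

\section{Toric vector bundles}
From now on $X$ is a smooth projective toric variety with torus $T$. A toric bundle is a vector bundle with a compatible linear action of $T$; see \cite{HMP10}. Let $\sE_1$ be the fiber over the identity of $T$. For $w\in\proj{\sE_1}$ let $Z_w\subset\proj\sE$ be the closure of the orbit of $w$. Its normalization is a toric variety whose fan refines that of $X$. If $\sE$ is nef, the pullback of $\sO_{\proj\sE}(1)$ to this normalization corresponds to a lattice polytope $P_w$. We write $\Vol$ for $n!$ times Euclidean volume.

\begin{lemma}\label{orbits}
If $\sE$ is a nef toric bundle, then $m_0(\sE)=\min_w\Vol(P_w)$.
\end{lemma}
\proof An invariant horizontal subvariety of dimension $n$ contains a point $w$ over the identity. The orbit of $w$ has dimension $n$, so the subvariety is $Z_w$. It has degree one over $X$, and $\xi^n\cdot Z_w=\Vol(P_w)$ is a nonnegative integer. Now use Lemma \ref{basic}(3). \qed

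We need two facts about $n$-dimensional lattice polytopes, $n\ge2$. Andrews \cite{A63} proved that such a polytope with $e$ vertices has volume at least $a'_ne^{(n+1)/(n-1)}$, where $a_n'>0$ depends only on $n$. Lagarias and Ziegler \cite{LZ91} proved that, up to affine lattice automorphisms, only finitely many have volume below a given bound.

\begin{theorem}\label{toric}
For each $n\ge2$ there is a constant $a_n>0$ with the following property. If $\sE$ is an ample toric bundle of rank $r$ on a smooth projective toric $n$-fold $X$, and $\lambda$ is a partition of $n$ with at most $r$ parts, then
$$s_\lambda(\sE)\ \ge\ a_n\,e(X)^{(n+1)/(n-1)}.$$
For every $n$, $r$ and $\lambda$ the exponent is the best possible. Moreover, for each $B$ only finitely many such $X$ carry an ample toric bundle with $s_\lambda(\sE)\le B$ for some such $\lambda$.
\end{theorem}
\proof By Corollary \ref{lineQuotients} and Lemma \ref{orbits} there is a $w$ with
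$$\Vol(P_w)\le\binom{2n-1}ns_\lambda(\sE).$$
The pullback of $\sO_{\proj\sE}(1)$ to the normalization of $Z_w$ is ample. So $P_w$ has dimension $n$, and its normal fan refines the fan of $X$. The latter has $e(X)$ maximal cones, so $P_w$ has at least $e(X)$ vertices. The inequality now follows from Andrews' theorem.

If $s_\lambda(\sE)\le B$, there are finitely many possibilities for $P_w$, and its normal fan has finitely many coarsenings. This proves the finiteness.

Finally, on the varieties $X_k$ of Lemma \ref{Xk} we have $s_\lambda(L^{\oplus r})=s_\lambda(1^r)L^n$ with $L^n=O(e(X_k)^{(n+1)/(n-1)})$, and $e(X_k)\to\infty$. \qed

The same argument bounds the number of solutions of a vector-valued Laurent polynomial equation. Kaveh, Khovanskii and Spink \cite{KKS25} expressed that number as a mixed volume of virtual polytopes. The bound below involves only actual polytopes.

\begin{corollary}
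Let $u_1,\ldots,u_N\in\zed^n$, and let $b_1,\ldots,b_N$ span $\comp^n$. For general $t\in\comp^N$, the number of solutions $z\in(\comp^*)^n$ of $\sum_jt_jz^{u_j}b_j=0$ is at least
$$\binom{2n-1}n^{-1}\ \min_{0\ne w\in(\comp^n)^\vee}\Vol\big({\rm conv}\{u_j:\ w(b_j)\ne0\}\big).$$
\end{corollary}
\proof The surjections $t\mapsto\sum t_jz^{u_j}b_j$ define an equivariant map from $T$ to the Grassmannian of rank $n$ quotients of $\comp^N$. It extends to a morphism on some smooth projective toric $X$. The pullback $\sE$ of the universal quotient is a toric bundle spanned by $\comp^N$. A general section from $\comp^N$ has $c_n(\sE)$ simple zeros, all lying in $T$. The orbit of $w$ maps to $\pn{N-1}$ by $z\mapsto[w(b_j)z^{u_j}]$, so $\xi^n\cdot Z_w$ is the volume in the statement. Apply Corollary \ref{lineQuotients} and Lemma \ref{orbits}. \qed

\begin{remark}
The constant in Theorem \ref{toric} does not grow with the rank. A bound with the right growth in $r$, but only linear in $e(X)$, is elementary. Blow up all the fixed points, with total exceptional divisor $\Gamma$. The pullback of $\sE$ twisted by $-\frac12\Gamma$ is nef on all invariant curves, and hence nef \cite[Theorem 2.1]{HMP10}. Nonnegativity of its Schur numbers gives $s_\lambda(\sE)\ge2^{-n}s_\lambda(1^r)e(X)$. For $n\ge3$ we do not know whether the two bounds can be merged into $s_\lambda(\sE)\ge a_n''\,s_\lambda(1^r)\,e(X)^{(n+1)/(n-1)}$ with $a_n''>0$ depending only on $n$.
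\end{remark}

\end{document}
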